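\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{fed}{Definition}[section]
\newtheorem{thm}[fed]{Theorem}
\newtheorem{lemma}[fed]{Lemma}
\newtheorem{prop}[fed]{Proposition}

\begin{document}
\title{The Omega limit set of a family of chords and parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belbruno, Frauenfelder and van Koert described how a family of non-degenerate chords on compact energy hypersurfaces of contact type can end. Its Omega limit set is a continuum, and if this set is isolated and the nearby chords disappear beyond it, then a second chord accompanies the family shortly before its end. They found the second chord by Floer-theoretic methods.

We give a short, self-contained proof of these results in their original generality. The second chord comes from Sard's theorem and the fact that a compact one-dimensional manifold has an even number of boundary points.
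\end{abstract}

\maketitle

\section{Introduction}

Symmetric periodic orbits in celestial mechanics are usually found by starting from a known orbit and varying a parameter, such as the energy or a mass ratio. A family obtained in this way often stops at a parameter where it meets another family. Since half of a symmetric orbit is a chord with end points on a Lagrangian, one can ask for an explanation that applies to all families of chords.

Belbruno, Frauenfelder and van Koert gave such an explanation in \cite{bfk}. They consider Hamiltonians $H_\mu$, $\mu\in[0,1]$, on an exact symplectic manifold, whose zero levels $\Sigma_\mu$ are compact and of contact type. A non-degenerate chord on $\Sigma_0$ between two exact Lagrangians continues to a family of non-degenerate chords over a maximal interval $[0,\mu_\infty)$. The accumulation points of this family as $\mu\to\mu_\infty$ form its Omega limit set $\Omega$. We reprove both of their main results. The first is

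\medskip\noindent
\textbf{Theorem A:} \emph{$\Omega$ is a nonempty, compact, connected set of chords of equal action. They are all degenerate, unless $\mu_\infty=1$ and $\Omega$ is a single chord.}

\medskip\noindent
This is \cite[Theorem 5.2]{bfk}, and we prove it in Section~\ref{omega}. The bound on the periods comes from the same action computation as in \cite{bfk}, which follows \cite[Theorem 7.6.1]{fk}. We then record each chord by its initial point and its period. This turns $\Omega$ into the limit set of a relatively compact curve in a finite-dimensional manifold. The second result, whose proof takes up much of \cite{bfk}, is

\medskip\noindent
\textbf{Theorem B:} \emph{Suppose that an open set $U$ isolates $\Omega$ among the chords on $\Sigma_{\mu_\infty}$, and that $U$ contains no chords for a sequence of parameters tending to $\mu_\infty$ from above. Then $U$ contains at least two chords on $\Sigma_\mu$ for every $\mu<\mu_\infty$ close to $\mu_\infty$.}

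\medskip\noindent
This is \cite[Theorem 6.1]{bfk}. It is restated and proved in Section~\ref{parity}. Chords solve $n+1$ equations in $n+1$ unknowns, where $2n$ is the dimension of the phase space. After a small perturbation of these equations, the solutions near $\Omega$ with parameter in an interval $[a,b]$ around $\mu_\infty$ form a compact one-dimensional manifold. If it has no boundary point over $b$, it cannot have exactly one over $a$. Apart from point-set topology and the smooth dependence of flows on their data, we use only the implicit function theorem, Sard's theorem and the classification of compact one-dimensional manifolds.

The proof in \cite{bfk} also counts the boundary points of a one-dimensional manifold, but there the manifold consists of gradient flow lines of the Rabinowitz action functional. This requires estimates that confine the flow lines, compactness and transversality for a perturbed Cauchy--Riemann equation, and a stretching argument. All of these steps disappear when one counts the chords themselves. Kim, Kim and Kwon \cite{kkk} use local equivariant Rabinowitz Floer homology to prove a version of Theorem B for symmetric orbits in which the family converges to a single chord, and they refer to \cite{bfk} for general $\Omega$. They also point out that their local results can be obtained by finite-dimensional methods, and they sketch an approach through saddle point reduction and Morse theory. Our proof of Theorem B needs no variational structure, no index, no orientations and no coordinates around $\Omega$.

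The tools we use are classical. The description of chords by initial point and period is already in \cite[Section 2]{bfk}, where it serves to define non-degeneracy. Lemma~\ref{even} is a local form of the homotopy invariance of intersection numbers modulo two, and we prove it in full by the method of \cite[\S 4]{milnor} and \cite[Chapter 2]{gp}. The use of such invariants to continue solutions goes back to Leray and Schauder \cite{ls}; see also \cite{ay,rabinowitz}. The point of this paper is that these tools suffice. In Section~\ref{second}, which is not needed for Theorems A and B, we show that they give slightly more: the additional chords can be chosen in one connected set.

We do not treat periodic orbits without symmetry, for which an analogue of Theorem A is given in \cite{baehni}. For the contact condition in the restricted three-body problem we refer to \cite{afkp}.

\section{Chords}\label{chords}

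We work in the setting of \cite{bfk}. Let $(M,\omega=d\lambda)$ be an exact symplectic manifold of dimension $2n$, and let $L_0,L_1\subset M$ be Lagrangian submanifolds with $\lambda|_{L_i}=0$. They are closed subsets of $M$, as is implicit in \cite{bfk} whenever limits of chords are taken. Let $H\colon M\times[0,1]\to\mathbb{R}$ be a smooth function with compact zero set, and write $H_\mu=H(\cdot,\mu)$. For each $\mu$ we assume that $\Sigma_\mu=H_\mu^{-1}(0)$ is a regular level set, transverse to $L_0$ and $L_1$.

Define the Hamiltonian vector field $X_\mu$ by $dH_\mu=\omega(\cdot,X_\mu)$. Fix a compactly supported smooth function $\chi$ on $M$ which equals $1$ near $\bigcup_\mu\Sigma_\mu$, and let $\phi^t_\mu$ be the flow of $\chi X_\mu$. This flow is complete, preserves $H_\mu$, and agrees on $\Sigma_\mu$ with the Hamiltonian flow. Let $\mathcal{P}$ be the space of smooth paths $v\colon[0,1]\to M$ with $v(0)\in L_0$ and $v(1)\in L_1$, endowed with the $C^\infty$-topology.

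\begin{fed}\label{def}
A \emph{chord} on $\Sigma_\mu$ is a pair $(v,\tau)\in\mathcal{P}\times(0,\infty)$ with
$$\partial_tv=\tau X_\mu(v),\qquad H_\mu(v)=0.$$
We call $\tau$ its \emph{period}. The chord is \emph{non-degenerate} if the map
$$(L_0\cap\Sigma_\mu)\times(0,\infty)\to\Sigma_\mu,\qquad (x,\sigma)\mapsto\phi_\mu^\sigma(x)$$
is transverse to $L_1\cap\Sigma_\mu$ at $(v(0),\tau)$. The set of chords on $\Sigma_\mu$ is denoted by $\mathcal{C}_\mu$.
\end{fed}

To obtain spaces that do not depend on $\mu$, we treat the energy constraint as one of the equations. Put
$$N=L_0\times(0,\infty),\qquad Z=L_1\times\{0\}\subset M\times\mathbb{R},$$
so that $\dim N=n+1=\operatorname{codim}Z$, and define
$$\Psi\colon N\times[0,1]\to M\times\mathbb{R},\qquad
\Psi(x,\tau,\mu)=\Psi_\mu(x,\tau)=\big(\phi^\tau_\mu(x),H_\mu(x)\big).$$
The set $S=\Psi^{-1}(Z)$ is closed in $N\times[0,1]$. We say that a point $(y,\mu)$ of $N\times[0,1]$ lies \emph{over} $\mu$. Since the flow is smooth in all variables, the map
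$$e\colon S\to\mathcal{P}\times(0,\infty),\qquad e(x,\tau,\mu)=\big(t\mapsto\phi_\mu^{t\tau}(x),\,\tau\big)$$
is continuous. It maps the points of $S$ over $\mu$ bijectively onto $\mathcal{C}_\mu$, with inverse $(v,\tau)\mapsto(v(0),\tau,\mu)$. We call a point of $S$ non-degenerate if its chord is.

\begin{lemma}\label{graph}
A point $(y,\mu)\in S$ is non-degenerate if and only if $\Psi_\mu$ is transverse to $Z$ at $y$. In this case it has an open neighborhood $O\times J$ in $N\times[0,1]$, with $J$ an interval, in which $S$ is the graph of a smooth map $J\to O$ and consists of non-degenerate points.
\end{lemma}

\begin{proof}
Each of the two transversality conditions says that a linear map from a tangent space to a normal space of the same dimension is surjective. It therefore suffices to compare the kernels. For $\Psi_\mu$ at $y=(x,\tau)$, the kernel consists of all $(\xi,r)\in T_xL_0\times\mathbb{R}$ with
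$$dH_\mu(\xi)=0,\qquad d\phi^\tau_\mu(\xi)+rX_\mu\in TL_1.$$
The first condition says that $\xi$ is tangent to $L_0\cap\Sigma_\mu$. If it holds, then $d\phi^\tau_\mu(\xi)+rX_\mu$ is tangent to $\Sigma_\mu$, so the second condition says that this vector is tangent to $L_1\cap\Sigma_\mu$. This is the kernel for the map in Definition~\ref{def}.

For the last assertion, write $Z$ locally as the zero set of a submersion $h$ to $\mathbb{R}^{n+1}$. Transversality means that $d(h\circ\Psi_\mu)$ is invertible. This is an open condition, and the implicit function theorem applies to $h\circ\Psi$.
\end{proof}

\section{The contact condition}

Let $Y$ be the Liouville vector field, given by $\lambda=\omega(Y,\cdot)$. From now on we impose the contact condition $dH_\mu(Y)>0$ along $\Sigma_\mu$ for all $\mu$. Since $dH_\mu(Y)=\lambda(X_\mu)$ and $H^{-1}(0)$ is compact, there is $\kappa\geq1$ with
$$\kappa^{-1}\leq\lambda(X_\mu)\leq\kappa,\qquad|\partial_\mu H|\leq\kappa\qquad\text{on }H^{-1}(0).$$
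Fix a smooth family of non-degenerate chords
$$(v_\mu,\tau_\mu)\in\mathcal{C}_\mu,\qquad\mu\in[0,\mu_\infty),$$
where $\mu_\infty\in(0,1]$ is maximal among all such families starting at $(v_0,\tau_0)$. The \emph{action} of a chord $(v,\tau)\in\mathcal{C}_\mu$ is $\int_0^1v^*\lambda$. Because $H_\mu(v)=0$, it equals the value of the Rabinowitz action functional $\int_0^1v^*\lambda-\tau\int_0^1H_\mu(v)\,dt$.

\begin{prop}\label{bound}
The action $\alpha(\mu)$ of $(v_\mu,\tau_\mu)$ converges as $\mu\to\mu_\infty$, and the periods $\tau_\mu$ lie in a compact subset of $(0,\infty)$.
\end{prop}

\begin{proof}
The chord equation gives $\alpha(\mu)=\tau_\mu\int_0^1\lambda(X_\mu(v_\mu))\,dt$, and hence
\begin{equation}\label{period}
\kappa^{-1}\tau_\mu\leq\alpha(\mu)\leq\kappa\tau_\mu.
\end{equation}
Write $v(t,\mu)=v_\mu(t)$ and integrate the identity
$$\partial_\mu\big(\lambda(\partial_tv)\big)-\partial_t\big(\lambda(\partial_\mu v)\big)=\omega(\partial_\mu v,\partial_tv)$$
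over $t\in[0,1]$. The boundary terms vanish because $\lambda|_{L_i}=0$. Using the chord equation and then the $\mu$-derivative of $H_\mu(v_\mu)=0$, we get
$$\alpha'(\mu)=\tau_\mu\int_0^1dH_\mu(\partial_\mu v)\,dt=-\tau_\mu\int_0^1(\partial_\mu H)(v,\mu)\,dt.$$
Thus $|\alpha'|\leq\kappa\tau_\mu\leq\kappa^2\alpha$. So $\log\alpha$ is Lipschitz on $[0,\mu_\infty)$, and therefore it is bounded and has a limit at $\mu_\infty$. The claim about the periods follows from \eqref{period}.
\end{proof}

\section{The Omega limit set}\label{omega}

Let $\Omega\subset\mathcal{P}\times(0,\infty)$ be the set of limits of sequences $(v_{\mu_j},\tau_{\mu_j})$ with $\mu_j\to\mu_\infty$. The proof below shows that limits in the $C^0$- and in the $C^\infty$-topology give the same set.

\begin{thm}\label{thmA}
The set $\Omega$ is a nonempty, compact, connected subset of $\mathcal{C}_{\mu_\infty}$ on which the action is constant. If it contains a non-degenerate chord, then it contains no other chord and $\mu_\infty=1$.
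\end{thm}

\begin{proof}
By Proposition~\ref{bound} and the compactness of $L_0\cap\bigcup_\mu\Sigma_\mu$, the curve
$$z\colon[0,\mu_\infty)\to N,\qquad z(\mu)=(v_\mu(0),\tau_\mu)$$
stays in a compact set. Its limit set
$$\Lambda=\bigcap_{0\leq m<\mu_\infty}\overline{z\big([m,\mu_\infty)\big)}$$
is a decreasing intersection of nonempty, compact, connected sets, and so it has these three properties too. Since $S$ is closed, $\Lambda\times\{\mu_\infty\}\subset S$. Since $e$ is continuous and $(v_\mu,\tau_\mu)=e(z(\mu),\mu)$, the chords converge in $C^\infty$ along any sequence $\mu_j\to\mu_\infty$ for which $z(\mu_j)$ converges. Conversely, $C^0$-convergence of the chords implies convergence of $z(\mu_j)$. Hence
$$\Omega=e\big(\Lambda\times\{\mu_\infty\}\big)$$
is a nonempty, compact, connected subset of $\mathcal{C}_{\mu_\infty}$. Each of its chords has action $\lim_{\mu\to\mu_\infty}\alpha(\mu)$.

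Suppose that a point of $\Lambda\times\{\mu_\infty\}$ is non-degenerate, and let $\zeta\colon J\to O$ be the map which Lemma~\ref{graph} provides at this point. On the interval $J\cap[0,\mu_\infty)$, the open condition $z(\mu)\in O$ is equivalent to the closed condition $z(\mu)=\zeta(\mu)$. It holds somewhere by the definition of $\Lambda$, so it holds on the whole interval. Therefore $\Lambda=\{\zeta(\mu_\infty)\}$. If $\mu_\infty<1$, then $\zeta$ continues the family beyond $\mu_\infty$ by non-degenerate chords, contrary to maximality.
\end{proof}

\section{Parity}\label{parity}

The hypotheses of Theorem B are the following.
\begin{description}
\item[(i)] $U\subset\mathcal{P}\times(0,\infty)$ is an open set with $U\cap\mathcal{C}_{\mu_\infty}=\Omega$.
\item[(ii)] We have $\mu_\infty<1$, and $U\cap\mathcal{C}_{\mu_\nu}=\emptyset$ for some sequence $\mu_\nu\in(\mu_\infty,1]$ with $\mu_\nu\to\mu_\infty$.
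\end{description}

\begin{thm}\label{thmB}
If \textup{(i)} and \textup{(ii)} hold, then there is $\delta>0$ such that
$$\#(\mathcal{C}_\mu\cap U)\geq2\qquad\text{for every }\mu\in(\mu_\infty-\delta,\mu_\infty).$$
\end{thm}

We need two facts about finite-dimensional manifolds, both proved in \cite{milnor}. The regular values of a smooth map are dense in its target (Sard's theorem), and a compact one-dimensional manifold has a finite, even number of boundary points.

\begin{lemma}\label{even}
Let $0\leq a<b\leq1$, and let $K$ be a compact, relatively open subset of $S\cap(N\times[a,b])$. If the points of $K$ over $a$ and $b$ are all non-degenerate, then their total number is finite and even.
\end{lemma}

\begin{proof}
Since $K$ is compact and the rest of $S\cap(N\times[a,b])$ is closed, $K$ has an open neighborhood $W$ in $N\times[a,b]$ such that $\overline{W}$ is compact and $S\cap\overline{W}=K$. Choose compactly supported vector fields $E_1,\dots,E_k$ on $M\times\mathbb{R}$ which span the tangent space at every point of the compact set $\Psi(\overline{W})$. For $s\in\mathbb{R}^k$ let $\theta_s$ be the time-one map of $\sum s_iE_i$. Then $\theta_0=\mathrm{id}$ and $\partial_{s_i}\theta_s|_{s=0}=E_i$. By compactness, and because $Z$ is closed, there is an open ball $B\subset\mathbb{R}^k$ centered at $0$ such that
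\begin{description}
\item[(a)] $s\mapsto\theta_s(p)$ is a submersion on $B$ for every $p\in\Psi(\overline{W})$,
\item[(b)] $\theta_s(p)\notin Z$ for all $s\in B$ and $p\in\Psi(\overline{W}\setminus W)$.
\end{description}
We perturb $\Psi$, without changing it over $a$ and $b$, by setting
$$G(y,\mu,s)=\theta_{(\mu-a)(b-\mu)s}\big(\Psi(y,\mu)\big),\qquad(y,\mu)\in\overline{W},\quad s\in B.$$
For $a<\mu<b$ the factor $(\mu-a)(b-\mu)$ lies in $(0,1)$, so $\partial_sG$ is surjective there by (a). Hence
$$Q=\big\{(y,\mu,s)\in W\times B:\ a<\mu<b,\ G(y,\mu,s)\in Z\big\}$$
is a manifold of dimension $k+1$. By Sard's theorem the projection $Q\to B$ has a regular value $s$. Consider
$$K_s=\big\{(y,\mu)\in\overline{W}:\ G(y,\mu,s)\in Z\big\}.$$
This set is compact, and by (b) it lies in $W$. Its part over $(a,b)$ is a regular fiber of $Q\to B$, hence a one-dimensional manifold without boundary. For $\mu\in\{a,b\}$ we have $G(\cdot,\mu,s)=\Psi_\mu$, so $K_s$ and $K$ have the same points over $a$ and $b$. At these points $G(\cdot,\mu,s)$ is transverse to $Z$ by Lemma~\ref{graph}. By the implicit function theorem, $K_s$ is near each of them a smooth graph over an interval $[a,a+\epsilon)$ or $(b-\epsilon,b]$. Thus $K_s$ is a compact one-dimensional manifold whose boundary consists exactly of the points to be counted.
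\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The set $S\setminus e^{-1}(U)$ is closed in $N\times[0,1]$ and disjoint from the compact set $\Lambda\times\{\mu_\infty\}$. So there are an open neighborhood $V\subset N$ of $\Lambda$ with compact closure and an interval $I=[\mu_\infty-\delta,\mu_\infty+\delta]\subset[0,1]$, $\delta>0$, such that
\begin{equation}\label{inU}
e\big(S\cap(\overline{V}\times I)\big)\subset U.
\end{equation}
By (i), the only points of $S$ in $\overline{V}\times\{\mu_\infty\}$ are those of $\Lambda\times\{\mu_\infty\}$. In particular, the closed set $S$ misses the compact set $\partial V\times\{\mu_\infty\}$. Moreover, the curve $z$ stays in a compact set and its limit set lies in $V$. After shrinking $\delta$ we therefore have
\begin{equation}\label{isol}
S\cap(\partial V\times I)=\emptyset,\qquad z(\mu)\in V\quad\text{for }\mu\in(\mu_\infty-\delta,\mu_\infty).
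\end{equation}
Let $a\in(\mu_\infty-\delta,\mu_\infty)$, and let $b\in I$ be one of the parameters $\mu_\nu$ in (ii). The set
\begin{equation}\label{K}
K=S\cap(V\times[a,b])=S\cap(\overline{V}\times[a,b])
\end{equation}
is compact and relatively open in $S\cap(N\times[a,b])$. By \eqref{inU} and (ii) it has no point over $b$. By \eqref{isol} it contains the non-degenerate point $(z(a),a)$. If this were its only point over $a$, then Lemma~\ref{even} would apply and say that $1$ is even. Hence $K$ has at least two points over $a$, and by \eqref{inU} they give two distinct chords in $\mathcal{C}_a\cap U$.
\end{proof}

\section{The second family}\label{second}

Theorem~\ref{thmB} produces a second chord for each parameter separately. The separation argument familiar from global bifurcation theory \cite{rabinowitz} shows that such chords can be found in one connected set. We do not claim that this set is a curve.

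\begin{prop}
Assume \textup{(i)} and \textup{(ii)}, let $\delta$ be as in the preceding proof, and let $a\in(\mu_\infty-\delta,\mu_\infty)$. There is a connected set $\Gamma\subset S$ with $e(\Gamma)\subset U$ which is disjoint from the graph of $z$ and projects onto $[a,\mu_\infty)$. Every sequence in $\Gamma$ whose parameters tend to $\mu_\infty$ has a subsequence whose chords converge to a chord in $\Omega$.
\end{prop}

\begin{proof}
Take $K$ as in \eqref{K}. The set
$$T=\big\{(y,\mu)\in K:\ \mu<\mu_\infty,\ y\neq z(\mu)\big\}$$
is open in $K$, hence locally compact. By Lemma~\ref{graph} the graph of $z$ is open in $S$, so $T_m=T\cap(N\times[a,m])$ is compact for every $m\in[a,\mu_\infty)$.

Suppose that every component of $T$ which meets $T_a$ is compact. By the theorem of \v{S}ura-Bura, a compact component of a locally compact Hausdorff space has a compact open neighborhood \cite[Appendix to Chapter 13]{remmert}. A finite union $K'\subset T$ of such neighborhoods contains $T_a$. Then $K\setminus K'$ is compact and open in $K$, and $(z(a),a)$ is its only point over $a$ or $b$. This contradicts Lemma~\ref{even}.

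So some component $\Gamma$ of $T$ meets $T_a$ and is not compact. Being closed in $T$, it is not contained in any $T_m$. Being connected, it therefore projects onto $[a,\mu_\infty)$. The inclusion $e(\Gamma)\subset U$ follows from \eqref{inU}. The last assertion holds because $K$ is compact and its part over $\mu_\infty$ is $\Lambda\times\{\mu_\infty\}$.
\end{proof}

\end{document}
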